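\documentclass[10pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{Sharp Testable Implications of Average Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Average monotonicity requires two-stage least squares to put a nonnegative weight on the treatment effect of every individual. It is the usual justification for examiner designs, but its empirical content has been described only through necessary conditions. We characterize that content. For a binary outcome and a continuous instrument, the sharp implications are the known ones together with four new inequalities, which involve three nuisance parameters. The new inequalities can reject distributions that satisfy the known implications. Sharpness follows from a martingale construction that turns treatment probabilities into potential treatments without changing anyone's weight, and the construction applies to arbitrary outcomes. With finitely many examiners, the same conditions are sharp up to an error proportional to the largest weight of a single examiner. This order cannot be improved, and deciding exact compatibility is NP-complete. We also give closed-form results for arbitrary outcomes under selective labels and with three examiners.
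\end{abstract}

\section{Introduction}

Many instrumental variable studies exploit the random assignment of cases to judges, doctors or other examiners. The monotonicity condition of Imbens and Angrist (1994) then requires that anyone treated by one examiner be treated by every more lenient examiner. This is implausible when examiners differ in skill or in priorities (Chan, Gentzkow and Yu, 2022). Applied work therefore often relies on the \emph{average monotonicity} condition of Frandsen, Lefgren and Leslie (2023), which asks only that each individual's treatment covary nonnegatively with examiner leniency. Sharp tests exist for the stronger condition. To our knowledge, it has not been known which distributions are compatible with the weaker one.

We answer this question under instrument exogeneity and exclusion. For a binary outcome, we derive an explicit system of inequalities in the joint distribution of the two potential outcomes. When the instrument is continuous, the data are compatible with average monotonicity exactly when this system has a solution, and its solutions form the identified set. For an arbitrary outcome, we show that the individual-level restriction is observationally equivalent to a linear restriction on treatment probabilities given the potential outcomes.

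A discrete instrument leaves a gap between our necessary and our sufficient conditions, and we determine its size. With $K$ examiners who have comparable caseloads and no outlier in leniency, every distribution that satisfies the necessary conditions is within $O(1/K)$ of the model in total variation. Some are at distance of order $1/K$. Closing the gap in general is NP-hard, although we close it for three examiners.

To see where the new inequalities come from, sort people by their pair of potential outcomes. Under average monotonicity, lenient examiners must treat each of these groups at least as often, on average, as strict examiners do. Existing checks impose this only on groups defined by one potential outcome. But the outcomes of an examiner's treated and untreated cases, taken together, also limit how that examiner can have treated each finer group. These limits may force strict examiners to treat some group more often than lenient examiners possibly can.

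Balke and Pearl (1997) and Kitagawa (2015) characterize the implications of Imbens--Angrist monotonicity, and Coulibaly, Hsu, Mourifi\'e and Wan (2024) do so for examiner designs. Without any monotonicity, see Pearl (1995), Richardson and Robins (2014), and K\'edagni and Mourifi\'e (2020). The closest work on average monotonicity is by Frandsen, Lefgren and Leslie (2023), who discuss checking first stages within subgroups, and by Goldsmith-Pinkham, Hull and Koles\'ar (2025), who check whether weighted means of individual characteristics respect their logical bounds. Both checks are based on necessary conditions. Kaido and Ponomarev (2025) give a general method for support restrictions, whose inequalities are sharp under a regularity condition. Koles\'ar, Montiel Olea and Roth (2025) avoid enumerating response types by working with one examiner at a time, which is possible when no restriction links the examiners. We use the same parametrization, and our task is to show that it can accommodate a restriction linking all of them. Monotonicity conditions that hold on average within latent groups appear in de Chaisemartin (2017) and Small et al.\ (2017).

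Section \ref{sec:setup} defines the model. Section \ref{sec:main} states the inequalities, explains the construction behind their sharpness, and treats discrete instruments. Section \ref{sec:ext} covers selective labels, three examiners, bounds on negative weights, and multi-valued treatments. All proofs are in the appendix.

\section{Setup and Notation} \label{sec:setup}

We observe $(Y,D,Z)$ with distribution $P$. The outcome $Y$ lies in a Borel subset $\mathcal Y$ of a Euclidean space, the treatment $D$ is binary, and the instrument $Z$ is real with distribution $\lambda$. The ordering of instrument values has no substantive role, so vector instruments are covered through a Borel relabeling.

A \emph{structure} $Q$ specifies a latent variable $\epsilon$ in a standard Borel space, potential outcomes $Y_0,Y_1$ that are Borel functions of $\epsilon$, and potential treatments $D_z \in \{0,1\}$ that are jointly Borel in $(z,\epsilon)$. It \emph{generates} $P$ if $(Y_{D_Z},D_Z,Z)$ has distribution $P$. The exclusion restriction is built into this notation.

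\begin{assumption} \label{as:exog}
$\epsilon$ and $Z$ are independent.
\end{assumption}

Let $p(z) = P\{D=1 \mid Z=z\}$ and $\bar p = P\{D=1\}$, and suppose throughout that $p(Z)$ is not constant. Write $x_+$ and $x_-$ for the positive and negative parts of $x$, and define
\[ w(z) = \frac{p(z)-\bar p}{E[(p(Z)-\bar p)_+]}~, \qquad W = \int w(z) D_z \, d\lambda(z)~. \]
Then $\int w_+ d\lambda = \int w_- d\lambda = 1$. So $W$ is an individual's weighted treatment rate among lenient examiners minus the corresponding rate among strict examiners.

\begin{assumption}[Average monotonicity] \label{as:am}
$Q\{W \geq 0\} = 1$.
\end{assumption}

Let $\mathbf Q$ be the class of structures satisfying both assumptions, where $w$ is computed from the distribution that the structure generates. We call $P$ \emph{compatible} if some $Q \in \mathbf Q$ generates it. Two further quantities will be useful:
\[ \kappa = E[w(Z)D] > 0~, \qquad \delta = \sup_z |w(z)| \, \lambda\{z\}~. \]
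The first measures the strength of the first stage. The second is the largest weight of a single examiner, and it is zero when $Z$ has no atoms.

Under Assumption \ref{as:exog}, Fubini's theorem and $E[w(Z)]=0$ give, for bounded Borel $\varphi$,
\begin{equation} \label{eq:weight}
E[W \varphi(Y_0,Y_1)] = E[w(Z) D \varphi(Y_0,Y_1)] = - E[w(Z)(1-D)\varphi(Y_0,Y_1)]~.
\end{equation}
For integrable scalar outcomes, the two-stage least squares estimand with a saturated first stage is therefore $E[W(Y_1-Y_0)]/\kappa$, and Assumption \ref{as:am} says that no individual enters it with a negative weight. Taking $\varphi$ to depend on one potential outcome yields, for Borel $B \subseteq \mathcal Y$,
\begin{equation} \label{eq:known}
E[w(Z) I\{Y \in B, D=1\}] \geq 0~, \qquad -E[w(Z) I\{Y \in B, D=0\}] \geq 0~.
\end{equation}
These are the restrictions obtained by applying the check of Goldsmith-Pinkham, Hull and Koles\'ar (2025) to outcome indicators.

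\section{Main Results} \label{sec:main}

\subsection{Sharp Testable Implications}

In this subsection $\mathcal Y = \{0,1\}$. Let $p_d(y|z) = P\{Y=y, D=d \mid Z=z\}$. Let $\pi$ be a candidate distribution of $(Y_0,Y_1)$, with cell probabilities $\pi_{ab}$ and marginals $\pi_{a\cdot}$ and $\pi_{\cdot b}$. For $a,b \in \{0,1\}$, define
\begin{align*}
U_{ab}(z) &= \min\big\{ \pi_{ab},\ p_1(b|z),\ \pi_{a\cdot} - p_0(a|z),\ p_1(b|z) + p_0(1-a|z) - \pi_{1-a,b} \big\}~, \\
V_{ab}(z) &= \min\big\{ \pi_{ab},\ p_0(a|z),\ \pi_{\cdot b} - p_1(b|z),\ p_0(a|z) + p_1(1-b|z) - \pi_{a,1-b} \big\}~.
\end{align*}
Given $\theta \geq 0$, consider the following inequalities for all $a,b \in \{0,1\}$:
\begin{gather}
U_{ab}(z) + V_{ab}(z) \geq \pi_{ab} \quad \text{for $\lambda$-almost every $z$}~, \label{eq:iv} \\
E[w(Z) p_1(b|Z)] \geq \theta \pi_{\cdot b}~, \qquad -E[w(Z) p_0(a|Z)] \geq \theta \pi_{a \cdot}~, \label{eq:margins} \\
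E[w_+(Z) U_{ab}(Z)] + E[w_-(Z) V_{ab}(Z)] \geq (1+\theta) \pi_{ab}~. \label{eq:new}
\end{gather}

\begin{theorem} \label{thm:binary}
Let $\mathcal Y = \{0,1\}$.
\begin{enumerate}[\rm (a)]
\item If $P$ is generated by some $Q \in \mathbf Q$ under which $(Y_0,Y_1) \sim \pi$, then \eqref{eq:iv}--\eqref{eq:new} hold with $\theta = 0$.
\item If \eqref{eq:iv}--\eqref{eq:new} hold with $\theta = \delta$, then $P$ is generated by some $Q \in \mathbf Q$ under which $(Y_0,Y_1) \sim \pi$.
\end{enumerate}
\end{theorem}

When $\delta = 0$ the two parts meet.

\begin{corollary} \label{cor:sharp}
Let $\mathcal Y = \{0,1\}$ and suppose $Z$ has no atoms. Then $P$ is compatible if and only if some $\pi$ satisfies \eqref{eq:iv}--\eqref{eq:new} with $\theta = 0$. The set of such $\pi$ is the identified set for the distribution of $(Y_0,Y_1)$.
\end{corollary}

The proof shows that $U_{ab}(z)$ is the largest mass of the group $\{Y_0=a, Y_1=b\}$ that examiner $z$ can have treated, and that $V_{ab}(z)$ is the largest mass that the examiner can have left untreated. Inequality \eqref{eq:iv} requires these to cover the group, and expresses exogeneity and exclusion alone. With $\theta=0$, \eqref{eq:margins} restates \eqref{eq:known}. The four inequalities in \eqref{eq:new} are new. They require the group to remain covered when the treated mass is taken from lenient examiners and the untreated mass from strict ones. Since $U_{ab}$ and $V_{ab}$ are concave in $\pi$, checking the system is a convex problem in three variables, whatever the support of $Z$.

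\begin{example} \label{eg:power}
Let $Z$ be uniform on $[0,3)$, and call the examiners in the three unit intervals $\mathsf a$, $\mathsf b$ and $\mathsf c$. Suppose the data are as follows.
\[
\begin{array}{ccccc}
\toprule
 & p_1(1|z) & p_1(0|z) & p_0(1|z) & p_0(0|z) \\
\midrule
\mathsf a & 1/2 & 0 & 1/4 & 1/4 \\
\mathsf b & 0 & 1/2 & 1/4 & 1/4 \\
\mathsf c & 3/16 & 0 & 1/2 & 5/16 \\
\bottomrule
\end{array}
\]
The integrals of $w$ over the three intervals are $1/2$, $1/2$ and $-1$. The left-hand sides in \eqref{eq:margins} equal $1/16$ or $1/4$, so \eqref{eq:known} holds. The data also satisfy every implication of exogeneity and exclusion. Indeed, they arise when $\pi$ is uniform, $\mathsf a$ treats those with $Y_1=1$, $\mathsf b$ treats those with $Y_1=0$, and $\mathsf c$ treats three quarters of those with $(Y_0,Y_1)=(0,1)$.

No other $\pi$ is possible. The first two rows force $Q\{Y_1=1\}=1/2$ and the stated behavior of $\mathsf a$ and $\mathsf b$, and the outcomes of their untreated cases then give $\pi_{ab}=1/4$ for all $a,b$. Now $U_{01}(\mathsf a) = 1/4$, $U_{01}(\mathsf b) = 0$ and $V_{01}(\mathsf c) = 1/16$. The left-hand side of \eqref{eq:new} is $3/16 < 1/4$, so $P$ is not compatible. As $\kappa = 5/16$, the people whose outcome is raised by treatment receive total weight at most $-1/5$ in the two-stage least squares estimand. The calculation is unchanged if each interval is replaced by finitely many examiners.
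\end{example}

\subsection{Constructing the Potential Treatments} \label{sec:construct}

The sharpness argument does not depend on the outcome, so we return to a general $\mathcal Y$. A \emph{representation} of $P$ is a probability measure $\pi$ on $\mathcal Y^2$ and a Borel function $t: \mathcal Y^2 \times \mathbf R \to [0,1]$ such that, for all Borel $A$ and $B$,
\begin{equation} \label{eq:rep}
\begin{aligned}
P\{Y \in B, D=1, Z \in A\} &= \iint I\{y_1 \in B, z \in A\} \, t(y_0,y_1,z) \, d\pi \, d\lambda~, \\
P\{Y \in B, D=0, Z \in A\} &= \iint I\{y_0 \in B, z \in A\} \, (1-t(y_0,y_1,z)) \, d\pi \, d\lambda~.
\end{aligned}
\end{equation}
We say that it has \emph{margin} $\theta$ if
\begin{equation} \label{eq:margin}
\int w(z) \, t(y_0,y_1,z) \, d\lambda(z) \geq \theta \quad \text{for $\pi$-almost every $(y_0,y_1)$}~.
\end{equation}

Given a representation, the obvious choice of potential treatments is $D_z = I\{\zeta < t(Y_0,Y_1,z)\}$ with $\zeta$ uniform on $(0,1)$. This reproduces $P$. But it controls only the mean of $W$ given the potential outcomes, and some values of $\zeta$ may have $W<0$. The next lemma supplies a randomization that controls $W$ itself.

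\begin{lemma} \label{lem:round}
Let $t(x,z) \in [0,1]$ be Borel. Let $\xi = (\xi_1,\xi_2,\dots)$ be independent uniform signs, and let $\zeta$ be uniform on $(0,1)$ and independent of $\xi$. There is a Borel function $d(x,z,\xi,\zeta) \in \{0,1\}$ such that $E[d(x,z,\xi,\zeta)] = t(x,z)$ for all $(x,z)$, and such that for every $x$,
\[ \Delta(x) = \int w(z) \big( d(x,z,\xi,\zeta) - t(x,z) \big) \, d\lambda(z) \]
satisfies $|\Delta(x)| \leq \delta$ almost surely and $E[\Delta(x)_-] \leq \delta/4$.
\end{lemma}

The construction proceeds in rounds. In each round, every examiner's treatment probability moves up or down by its distance to $\{0,1\}$. The examiners are split at a weighted median so that the moves cancel in $\int w t \, d\lambda$, and a single coin decides which side moves in which direction. Only the median examiner may need a shorter move. The probabilities form a bounded martingale, and in the limit essentially all but one of them are zero or one. Rounding the last one changes $W$ by at most $\delta$. Martingale rounding subject to a balance constraint is the idea behind the cube method of Deville and Till\'e (2004), and the atomless case is a form of purification in the sense of Dvoretzky, Wald and Wolfowitz (1951).

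\begin{theorem} \label{thm:general}
Let $\mathcal Y$ be arbitrary.
\begin{enumerate}[\rm (a)]
\item If $P$ is generated by some $Q \in \mathbf Q$ under which $(Y_0,Y_1) \sim \pi$, then $P$ has a representation $(\pi,t)$ with margin $0$.
\item If $P$ has a representation $(\pi,t)$ with margin $\delta$, then it is generated by some $Q \in \mathbf Q$ under which $(Y_0,Y_1) \sim \pi$.
\end{enumerate}
In particular, if $Z$ has no atoms, then $P$ is compatible if and only if it has a representation with margin $0$.
\end{theorem}

\begin{remark}
With $K$ examiners and a finite outcome, \eqref{eq:rep} and \eqref{eq:margin} are linear in $\pi$ and $\pi t$. They form a linear system in $(K+1)|\mathcal Y|^2$ unknowns. A formulation in terms of response types has at least $2^{K-1}|\mathcal Y|^2$ unknowns, because every treatment vector or its complement has $W \geq 0$.
\end{remark}

\subsection{Discrete Instruments} \label{sec:discrete}

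If $Z$ has atoms, the results above leave undecided the distributions that have a representation with margin $0$ but none with margin $\delta$. These distributions lie close to the model. For $P$ and $P'$ with the same distribution of $Z$, let $\|P-P'\|$ be the essential supremum over $z$ of the total variation distance between their conditional distributions of $(Y,D)$. Let $\rho$ be the essential supremum of $|p(Z)-\bar p|$, and define
\[ \eta = \frac{2\rho\delta}{\kappa} \leq \frac{2\rho^2}{\mathrm{Var}(p(Z))} \, \sup_z \lambda\{z\}~. \]

\begin{theorem} \label{thm:approx}
\begin{enumerate}[\rm (a)]
\item If $P$ has a representation with margin $0$ and $\eta \leq 1$, then there is a compatible $P'$ with the same distribution of $Z$ and $\|P-P'\| \leq \eta$.
\item For every odd $m$, there is a $P$ with a binary outcome, $3m$ examiners and $\eta = 1/m$ that has a representation with margin $0$, and for which every compatible $P'$ with the same distribution of $Z$ satisfies $\|P-P'\| > \eta/200$.
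\end{enumerate}
\end{theorem}

The quantity $\eta$ does not change when the differences in leniency are scaled down, so the bound does not deteriorate with a weak first stage. With $K$ equal caseloads and equally spaced leniencies, $\eta \leq 6/K$. The remaining gap cannot be closed by any condition that is checkable in polynomial time, unless $\mathrm P = \mathrm{NP}$.

\begin{theorem} \label{thm:hard}
Let $Y$ be binary, let $Z$ have finite support, and let $P$ be given as a table of rational numbers. Deciding whether $P$ is compatible is NP-complete. It remains NP-hard among distributions that have a representation with margin $0$.
\end{theorem}

\section{Extensions} \label{sec:ext}

\subsection{Selective Labels}

In many examiner designs the outcome varies only among the treated. Pretrial misconduct requires release, and default requires a loan. In this case the nuisance parameter can be eliminated for any outcome space.

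\begin{theorem} \label{thm:labels}
Suppose $P\{Y=0 \mid D=0\}=1$. Then $P$ has a representation with margin $0$ if and only if the first inequality in \eqref{eq:known} holds for every Borel $B$ and
\begin{equation} \label{eq:pearl}
\sum_k P\{Y \in B_k, D=1 \mid Z \in A_k\} \leq 1
\end{equation}
for every finite Borel partition $(B_k)$ of $\mathcal Y$ and all Borel sets $A_k$ with $\lambda(A_k)>0$.
\end{theorem}

Condition \eqref{eq:pearl} is the instrumental inequality of Pearl (1995). Under selective labels, the known implications are therefore sharp for a continuous instrument, and sharp up to $\eta$ otherwise. Example \ref{eg:power} shows that this fails once both potential outcomes vary.

\subsection{Three Examiners}

With few examiners, $\delta$ is large and the individual-level restriction has substantial additional content. Let $Z \in \{1,2,3\}$ and suppose that no examiner has $p(z) = \bar p$. Exchanging the two treatment labels leaves $W$ unchanged, so we may assume $p(1) < \bar p < \min\{p(2),p(3)\}$. Write $P_d(B|z) = P\{Y \in B, D=d \mid Z=z\}$.

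\begin{theorem} \label{thm:three}
In this setting, $P$ is compatible if and only if, for all Borel $B, B' \subseteq \mathcal Y$,
\begin{gather}
P_1(B|1) \leq P_1(B|z) \quad \text{and} \quad P_0(B|z) \leq P_0(B|1) \quad \text{for } z = 2,3~, \label{eq:pair} \\
P_1(B|2) + P_1(\mathcal Y \setminus B|3) + P_0(B'|2) + P_0(B'|3) - P_0(B'|1) \leq 1~. \label{eq:triple}
\end{gather}
\end{theorem}

\subsection{Bounds on Negative Weights}

After a rejection, it is natural to ask how much negative weight the estimand must contain. This weight is $E[W_-]/\kappa$. Let $N(P)$ be the infimum of $E[W_-]$ over structures that generate $P$ and satisfy Assumption \ref{as:exog}. Let
\[ N^\ast(P) = \inf_{(\pi,t)} \int \Big( \int w(z) \, t(y_0,y_1,z) \, d\lambda(z) \Big)_- d\pi~, \]
where the infimum is over representations of $P$. With finite supports, $N^\ast(P)$ is the value of a linear program in $O(K|\mathcal Y|^2)$ variables.

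\begin{theorem} \label{thm:neg}
If $P$ has a representation, then $N^\ast(P) \leq N(P) \leq N^\ast(P) + \delta/4$.
\end{theorem}

\subsection{Multi-Valued Treatments}

Now let $D \in \{0,\dots,J-1\}$, and let $X = (Y_0,\dots,Y_{J-1})$ collect the potential outcomes. Each individual then has several two-stage least squares weights. They take the form
\[ G = \int g(z,D_z) \, d\lambda(z) \]
for a bounded Borel function $g$ with values in $\mathbf R^L$, which may depend on $P$. The conditions of Bhuller and Sigstad (2024) require some coordinates of $G$ to be nonnegative and the others to vanish. They thus require $G$ to lie in a closed convex set. The equivalence in Theorem \ref{thm:general} extends to every restriction of this kind.

\begin{theorem} \label{thm:multi}
Suppose $Z$ has no atoms and $\mathcal C \subseteq \mathbf R^L$ is closed and convex. Among the structures that generate $P$ and satisfy Assumption \ref{as:exog}, there is one with $G \in \mathcal C$ almost surely if and only if there is one with $E[G \mid X] \in \mathcal C$ almost surely.
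\end{theorem}

\appendix
\section{Proofs of Main Results}

\subsection{Proof of Theorem \ref{thm:binary}}

We use Theorem \ref{thm:general}, which is proved independently below. It suffices to show that, for given $\pi$ and $\theta$, a representation $(\pi,t)$ with margin $\theta$ exists if and only if \eqref{eq:iv}--\eqref{eq:new} hold.

Put $m_{ab}(z) = \pi_{ab} \, t(a,b,z)$. A representation amounts to a Borel choice of $2 \times 2$ tables $m(z)$ such that, for $\lambda$-almost every $z$,
\begin{equation} \label{eq:table}
0 \leq m_{ab}(z) \leq \pi_{ab}~, \qquad \sum_a m_{ab}(z) = p_1(b|z)~, \qquad \sum_b m_{ab}(z) = \pi_{a\cdot} - p_0(a|z)~.
\end{equation}
The prescribed row sums and column sums both total $p(z)$, so the equalities define a line of tables. Fix $(a,b)$ and parametrize the line by $x = m_{ab}(z)$. The other entries are
\begin{align*}
m_{1-a,b} &= p_1(b|z) - x~, \\
m_{a,1-b} &= \pi_{a\cdot} - p_0(a|z) - x~, \\
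m_{1-a,1-b} &= p_1(1-b|z) - m_{a,1-b} = \pi_{1-a,\cdot} - p_0(1-a|z) - m_{1-a,b}~.
\end{align*}
The constraints $m_{ab} \leq \pi_{ab}$, $m_{1-a,b} \geq 0$, $m_{a,1-b} \geq 0$ and $m_{1-a,1-b} \leq \pi_{1-a,1-b}$ together say that $x \leq U_{ab}(z)$. The other four say that $\pi_{ab} - x \leq V_{ab}(z)$. Hence \eqref{eq:table} is solvable almost everywhere exactly when \eqref{eq:iv} holds. Assume that it does. The solutions at $z$ then form a segment whose endpoints are Borel in $z$, and along which $m_{ab}$ ranges over $[\pi_{ab} - V_{ab}(z), U_{ab}(z)]$.

Let $C = \int w(z) m(z) \, d\lambda(z)$. The margin condition is $C_{ab} \geq \theta \pi_{ab}$ for all $a,b$. Because $\int w \, d\lambda = 0$, every choice of $m$ gives
\[ \sum_a C_{ab} = E[w(Z) p_1(b|Z)]~, \qquad \sum_b C_{ab} = -E[w(Z) p_0(a|Z)]~. \]
The tables with these sums form a line, which we parametrize by $\tau = C_{11}$. The attainable values of $\tau$ form a convex set $\mathcal T$. Each entry $C_{ab}$ is maximized by taking $m_{ab}(z)$ as large as possible where $w(z)>0$ and as small as possible where $w(z) \leq 0$. Applying this to $C_{11}$ and $C_{10}$ shows that $\mathcal T$ is a closed interval. Since $\int w_- d\lambda = 1$,
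\begin{equation} \label{eq:max}
\max_{\tau \in \mathcal T} C_{ab}(\tau) = E[w_+(Z) U_{ab}(Z)] + E[w_-(Z) V_{ab}(Z)] - \pi_{ab}~.
\end{equation}

Let $\mathcal H_{ab} = \{\tau \in \mathbf R: C_{ab}(\tau) \geq \theta \pi_{ab}\}$. This is a closed half-line, unbounded above if $a=b$ and unbounded below otherwise. The five intervals $\mathcal T$ and $\mathcal H_{ab}$ have a common point if and only if every two of them meet. By \eqref{eq:max}, $\mathcal T$ meets $\mathcal H_{ab}$ exactly when \eqref{eq:new} holds. Half-lines of the same orientation always meet. Two of opposite orientation correspond to the two entries of a row or a column, whose sum does not depend on $\tau$. They meet exactly when that sum is at least $\theta$ times the corresponding marginal of $\pi$. These four conditions are \eqref{eq:margins}. \qed

\subsection{Proof of Lemma \ref{lem:round}}

We suppress $x$. Set $t_0 = t$. Given $t_n$, let $r_n = \min\{t_n, 1-t_n\}$, and let $\mu_n$ be the finite measure with density $|w| r_n$ with respect to $\lambda$. If $\mu_n = 0$, put $h_n \equiv 1$. Otherwise let
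\[ z_n = \inf\{z: \mu_n((-\infty,z]) \geq \mu_n(\mathbf R)/2\}~, \]
and write $\alpha_n = \mu_n((-\infty,z_n))$ and $\beta_n = \mu_n((z_n,\infty))$. Both are at most $\mu_n(\mathbf R)/2$, so $|\alpha_n - \beta_n| \leq \mu_n\{z_n\}$. Put $h_n(z) = -1$ for $z<z_n$ and $h_n(z) = 1$ for $z>z_n$. Put $h_n(z_n) = (\alpha_n - \beta_n)/\mu_n\{z_n\}$, read as $1$ if the denominator is zero.

In all cases $|h_n| \leq 1$, with equality at all points except at most one, and $\int h_n \, d\mu_n = 0$. With $\mathrm{sgn}(0)=1$, define
\[ t_{n+1}(z) = t_n(z) + \xi_{n+1} \, \mathrm{sgn}(w(z)) \, h_n(z) \, r_n(z)~. \]
Then $t_{n+1}$ takes values in $[0,1]$ and $\int w \, t_{n+1} \, d\lambda = \int w \, t_n \, d\lambda$. Integrals and quantiles of Borel kernels are Borel, so each $t_n$ is jointly Borel in $(x,z,\xi)$. Define
\[ t_\infty = \limsup_n t_n~, \qquad d = I\{\zeta < t_\infty\}~. \]
For each $z$, the sequence $t_n(z)$ is a bounded martingale. It therefore converges almost surely, and $E[d] = E[t_\infty(z)] = t(z)$.

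By Fubini's theorem, for almost every $\xi$ the set $S$ of points $z$ at which $t_n(z)$ converges has $\lambda(S)=1$. Fix such a $\xi$. Dominated convergence gives $\int w \, t_\infty \, d\lambda = \int w \, t \, d\lambda$. Suppose that two distinct points of $S$ both have $0 < t_\infty < 1$. Then $r_n$ is eventually bounded away from zero at both. At every step $|h_n|=1$ at one of them, so the increments cannot tend to zero at both, which contradicts convergence.

Thus $d = t_\infty$ on $S$, except possibly at a single point $z^\ast$. If there is no such point, then $\Delta = 0$. Otherwise, with $u = t_\infty(z^\ast)$,
\[ \Delta = w(z^\ast) \, \lambda\{z^\ast\} \, (I\{\zeta<u\} - u)~. \]
Hence $|\Delta| \leq \delta$ and $E[\Delta_- \mid \xi] \leq \delta \, u(1-u) \leq \delta/4$. \qed

\subsection{Proof of Theorem \ref{thm:general}}

Let $Q$ generate $P$ and satisfy Assumption \ref{as:exog}. Let $\pi$ be the distribution of $(Y_0,Y_1)$, and let $t$ be a Borel version of $E[D \mid Y_0,Y_1,Z]$ with values in $[0,1]$. Since $(Y_0,Y_1,Z)$ has distribution $\pi \otimes \lambda$, the pair $(\pi,t)$ is a representation. By \eqref{eq:weight},
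\begin{equation} \label{eq:cond}
E[W \mid Y_0,Y_1] = \int w(z) \, t(Y_0,Y_1,z) \, d\lambda(z) \quad \text{almost surely}~.
\end{equation}
Under Assumption \ref{as:am} this is nonnegative, which proves (a).

Conversely, given any representation $(\pi,t)$, draw $X = (Y_0,Y_1) \sim \pi$, $\xi$, $\zeta$ and $Z \sim \lambda$ independently. Set $\epsilon = (X,\xi,\zeta)$ and $D_z = d(X,z,\xi,\zeta)$, with $d$ from Lemma \ref{lem:round}. Assumption \ref{as:exog} holds. We have $E[D \mid X,Z] = t(X,Z)$, so the structure generates $P$ by \eqref{eq:rep}, and its weight function is $w$. Moreover,
\begin{equation} \label{eq:W}
W = \int w(z) \, t(X,z) \, d\lambda(z) + \Delta(X)~.
\end{equation}
If the representation has margin $\delta$, then $W \geq 0$ almost surely. This proves (b). \qed

\subsection{Proof of Theorem \ref{thm:approx}}

(a) Take a version of $p$ with $|p - \bar p| \leq \rho$ everywhere, and define
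\[ q(z) = \frac12 + \frac{p(z)-\bar p}{2\rho} \in [0,1]~, \qquad t' = (1-\eta) \, t + \eta \, q~. \]
Let $P'$ be the distribution represented by $(\pi,t')$. Conditional on $Z$, it is a mixture that puts weight $1-\eta$ on $P$, so $\|P-P'\| \leq \eta$. Its centered propensity score is $(1-\eta+\eta/(2\rho))(p-\bar p)$, a positive multiple of $p - \bar p$. Therefore $P'$ has the same $w$ and $\delta$ as $P$. Finally, $\pi$-almost everywhere,
\[ \int w \, t' \, d\lambda \geq \eta \int w \, q \, d\lambda = \frac{\eta\kappa}{2\rho} = \delta~. \]
Theorem \ref{thm:general}(b) shows that $P'$ is compatible.

(b) Consider three kinds of examiners:
\begin{equation} \label{eq:gadget}
\begin{array}{ccccc}
\toprule
 & p_1(1|z) & p_1(0|z) & p_0(0|z) & \text{total caseload} \\
\midrule
\mathsf a & 1/2 & 0 & 1/2 & 1/4 \\
\mathsf b & 0 & 1/2 & 1/2 & 1/4 \\
\mathsf c & 1/4 & 1/2 & 1/4 & 1/2 \\
\bottomrule
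\end{array}
\end{equation}
Here $\bar p = 5/8$, $\rho = 1/8$ and $\kappa = 1/4$. The weight $w$ equals $-2$ for kinds $\mathsf a$ and $\mathsf b$, and $2$ for kind $\mathsf c$. Writing $\omega_z = w(z)\lambda\{z\}$, we have
\begin{equation} \label{eq:zero}
\sum_z \omega_z \, p_1(1|z) = 0~.
\end{equation}
Let $Y_0 = 0$ and let $Y_1$ be uniform on $\{0,1\}$. Let the treatment probabilities of $(\mathsf a,\mathsf b,\mathsf c)$ be $(1,0,1/2)$ if $Y_1=1$ and $(0,1,1)$ if $Y_1=0$. This is a representation with margin $0$, however the caseloads are divided within each kind.

Take $m$ examiners of each kind, with equal caseloads within a kind. Then $\delta = \eta = 1/m$. Suppose that $Q \in \mathbf Q$ generates $P'$, where $P'$ has the same distribution of $Z$ and $e = \|P-P'\| \leq 1/(200m)$. Let $\tilde W = \sum_z \omega_z D_z$, using the weights of $P$. We have $w = 16(p-\bar p)$, and the centered propensity scores of $P$ and $P'$ differ by at most $2e$. Assumption \ref{as:am} for $Q$ therefore gives $\tilde W \geq -32e$ almost surely.

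Let $F$ be the event that $Y_1=1$, every examiner of kind $\mathsf a$ treats, and no examiner of kind $\mathsf b$ treats. The first two rows of \eqref{eq:gadget} give $|Q\{Y_1=1\} - 1/2| \leq e$. Hence $Q\{Y_1=1, D_z=0\} \leq 2e$ for each $z$ of kind $\mathsf a$. Also $Q\{Y_1=1, D_z=1\} \leq e$ for each $z$ of kind $\mathsf b$. It follows that
\[ Q(F) \geq 1/2 - e - 3me \geq 0.48~. \]
On $F$, $\tilde W = k/m - 1/2$ for an integer $k$. Since $m$ is odd and $32e < 1/(2m)$, we get $\tilde W \geq 1/(2m)$ almost surely on $F$. Using \eqref{eq:zero} and $\sum_z |\omega_z| = 2$,
\[ \frac{0.24}{m} - 32e \leq E[\tilde W I\{Y_1=1\}] = \sum_z \omega_z \, P'\{Y=1, D=1 \mid Z=z\} \leq 2e~. \]
This contradicts $34e \leq 0.17/m$. \qed

\subsection{Proof of Theorem \ref{thm:hard}}

With $K$ examiners, $P$ is compatible if and only if its $4K$ conditional probabilities can be matched by a mixture of types $(y_0,y_1,d_1,\dots,d_K)$ with $\sum_z w(z)\lambda\{z\} d_z \geq 0$. By Carath\'eodory's theorem, at most $4K+1$ types are needed. A list of such types can be verified by linear programming in polynomial time, so the problem is in NP.

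For hardness we use the partition problem, which is NP-complete (Karp, 1972): given positive integers $n_1,\dots,n_m$ with sum $n$, decide whether some subset sums to $n/2$. In \eqref{eq:gadget}, take one examiner of kind $\mathsf a$, one of kind $\mathsf b$, and examiners $i = 1,\dots,m$ of kind $\mathsf c$ with caseloads $n_i/(2n)$. As shown above, this $P$ has a representation with margin $0$. Its weights give
\[ W = \sum_{i=1}^m \frac{n_i}{n} D_i - \frac{D_{\mathsf a} + D_{\mathsf b}}{2}~. \]

Suppose $P$ is compatible. The first two rows of \eqref{eq:gadget} force $Q\{Y_1=1\} = 1/2$, and they force $D_{\mathsf a}=1$ and $D_{\mathsf b}=0$ almost surely on $\{Y_1=1\}$. By \eqref{eq:weight} and \eqref{eq:zero}, $E[W I\{Y_1=1\}] = 0$. As $W \geq 0$, we have $W=0$ almost surely on this event. Hence $\sum_i n_i D_i = n/2$ with positive probability, and a partition exists.

Conversely, suppose that the subset $S$ sums to $n/2$. Let $Y_0=0$ and let $Y_1$ be uniform. If $Y_1=0$, every examiner but $\mathsf a$ treats, so $W = 1/2$. If $Y_1=1$, the examiners who treat are $\mathsf a$ together with either $S$ or $\{1,\dots,m\} \setminus S$, each with probability $1/2$, so $W=0$. This structure lies in $\mathbf Q$ and generates $P$. \qed

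\subsection{Proof of Theorem \ref{thm:labels}}

In a representation, the $k$th term of \eqref{eq:pearl} is at most $\pi\{y_1 \in B_k\}$, and these probabilities sum to one. Integrating \eqref{eq:margin} over $\{y_1 \in B\}$ gives the first inequality in \eqref{eq:known}.

For the converse we take the upper envelope of the observed measures and then assign the leftover mass, as in Kitagawa (2021) and Bai, Huang and Tabord-Meehan (2024). Let $f_0(B)$ be the supremum of $\sum_k P\{Y \in B_k, D=1 \mid Z \in A_k\}$ over finite Borel partitions $(B_k)$ of $B$ and sets $A_k$ of positive probability. This set function is superadditive on disjoint sets and countably subadditive, so it is a measure. By \eqref{eq:pearl}, its total mass is at most one. Add the missing mass at any point of $\mathcal Y$ to obtain a probability measure $f$.

For all Borel $A$ and $B$, we have $P\{Y \in B, D=1, Z \in A\} \leq f(B)\lambda(A)$. By the monotone class theorem, the measure $P\{(Y,Z) \in \cdot\,, D=1\}$ is bounded by $f \otimes \lambda$. It therefore has a density $t(y_1,z) \in [0,1]$ with respect to $f \otimes \lambda$. Let $\pi$ be the distribution under which $Y_0=0$ and $Y_1 \sim f$. The first line of \eqref{eq:rep} holds by construction, and the second holds because $Y=0$ whenever $D=0$. Finally, the first inequality in \eqref{eq:known} says that $\int w(z) \, t(y_1,z) \, d\lambda(z)$ has a nonnegative $f$-integral over every Borel set. This is \eqref{eq:margin} with $\theta=0$. \qed

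\subsection{Proof of Theorem \ref{thm:three}}

Here $W = \omega D_2 + (1-\omega) D_3 - D_1$ for some $\omega \in (0,1)$. Assumption \ref{as:am} is therefore equivalent to $D_1 \leq \min\{D_2,D_3\}$, which implies \eqref{eq:pair}. Let $F = \{D_2 = D_3 = 0\}$. The first two terms of \eqref{eq:triple} are the probabilities of disjoint subsets of the complement of $F$. Since $\{D_2=0\} \cup \{D_3=0\} \subseteq \{D_1=0\}$, the last three terms total at most $Q(F)$. This proves necessity.

For sufficiency, let $f_{dz}$ be the density of $P_d(\cdot|z)$ with respect to the distribution $\nu$ of $Y$. By \eqref{eq:pair}, the following ranges for functions $u$ and $v$ are nonempty $\nu$-almost everywhere:
\[ (f_{02}+f_{03}-f_{01})_+ \leq u \leq \min\{f_{02},f_{03}\}~, \qquad \max\{f_{12},f_{13}\} \leq v \leq f_{12}+f_{13}-f_{11}~. \]
At the lower endpoints, $\int (u+v) \, d\nu \leq 1$. This follows from \eqref{eq:triple} with $B = \{f_{12} \geq f_{13}\}$ and $B' = \{f_{02}+f_{03} > f_{01}\}$. At the upper endpoints,
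\[ \int (u+v) \, d\nu = 2 - p(1) - \int \max\{f_{02},f_{03}\} \, d\nu \geq 2 - p(1) - \int f_{01} \, d\nu = 1~. \]
Some convex combination of the endpoints therefore has $\int (u+v) \, d\nu = 1$. Use it to assign nonnegative sub-densities to the five admissible types:
\[
\begin{array}{ccc}
\toprule
(D_1,D_2,D_3) & Y_0 & Y_1 \\
\midrule
(0,0,0) & u & \text{arbitrary} \\
(0,0,1) & f_{02}-u & v - f_{12} \\
(0,1,0) & f_{03}-u & v - f_{13} \\
(0,1,1) & f_{01}-f_{02}-f_{03}+u & f_{12}+f_{13}-f_{11}-v \\
(1,1,1) & \text{arbitrary} & f_{11} \\
\bottomrule
\end{array}
\]
In each of the three middle rows the two entries have the same integral, because $\int (f_{0z}+f_{1z}) \, d\nu = \int (u+v) \, d\nu = 1$. Give each type the integral in its row as its probability. These probabilities sum to one. Given a type of positive probability, draw $Y_0$ and $Y_1$ independently from the normalized entries, and draw $Z$ independently of everything else. For each $d$ and $z$, the $Y_d$ entries of the types with $D_z = d$ sum to $f_{dz}$. The structure therefore generates $P$ and lies in $\mathbf Q$. \qed

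\subsection{Proof of Theorem \ref{thm:neg}}

Any structure that generates $P$ and satisfies Assumption \ref{as:exog} yields a representation for which \eqref{eq:cond} holds. Jensen's inequality then gives $E[W_-] \geq N^\ast(P)$. Conversely, any representation yields a structure for which \eqref{eq:W} holds. For that structure, subadditivity of the negative part and Lemma \ref{lem:round} give
\[ E[W_-] \leq \int \Big( \int w \, t \, d\lambda \Big)_- d\pi + \frac{\delta}{4}~. \]
Taking the infimum over representations completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:multi}}

If $G \in \mathcal C$ almost surely, then $E[G \mid X] \in \mathcal C$ almost surely, because $\mathcal C$ is closed and convex. For the converse, let $t^j(x,z)$ be a Borel version of $Q\{D=j \mid X=x, Z=z\}$, so that $t = (t^0,\dots,t^{J-1})$ takes values in the simplex. As in \eqref{eq:cond}, $E[G \mid X] = \Gamma(t(X,\cdot))$, where
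\[ \Gamma(t) = \int \sum_j t^j(z) \, g(z,j) \, d\lambda(z)~. \]
We suppress $x$ and round $t$ while preserving $\Gamma$.

Let $t_0 = t$, and let the steps cycle through all pairs $j<k$. At a step with pair $(j,k)$, put $r_n = \min\{t_n^j, t_n^k\}$. If $\int r_n \, d\lambda = 0$, put $t_{n+1} = t_n$. Otherwise, since $\lambda$ has no atoms, quantiles divide $\mathbf R$ into intervals $A_0,\dots,A_L$ over which $r_n$ has equal integrals. The $L+1$ vectors
\[ \gamma_i = \int_{A_i} r_n(z) \big( g(z,j) - g(z,k) \big) \, d\lambda(z) \in \mathbf R^L \]
are linearly dependent. Gaussian elimination provides a Borel choice of coefficients $s_i$ with $\sum_i s_i \gamma_i = 0$ and $\max_i |s_i| = 1$. With $e_j$ the $j$th vertex of the simplex, set
\[ t_{n+1}(z) = t_n(z) + \xi_{n+1} \, s_i \, r_n(z) \, (e_j - e_k) \quad \text{for } z \in A_i~. \]
Then $t_{n+1}$ stays in the simplex, $\Gamma(t_{n+1}) = \Gamma(t_n)$, and
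\begin{equation} \label{eq:step}
\int |t_{n+1}^j - t_n^j| \, d\lambda \geq \frac{1}{L+1} \int \min\{t_n^j, t_n^k\} \, d\lambda~.
\end{equation}

For each $z$, $t_n(z)$ is a bounded martingale. As in the proof of Lemma \ref{lem:round}, for almost every $\xi$ the sequence converges $\lambda$-almost everywhere and in $L^1(\lambda)$ to a limit $t_\infty$ with $\Gamma(t_\infty) = \Gamma(t)$. Passing to the limit in \eqref{eq:step} along the steps that use a given pair shows that $\min\{t_\infty^j, t_\infty^k\} = 0$ almost everywhere. This holds for every pair, so $t_\infty(z)$ is a vertex for $\lambda$-almost every $z$.

Now draw $X$ from its original distribution, and draw $\xi$ and $Z$ independently of $X$ and of each other. Set $D_z = j$ if $t_n(X,z) \to e_j$, and set $D_z = 0$ if the sequence converges to no vertex. The conditional probability of $D=j$ given $(X,Z)$ is $t^j(X,Z)$ almost surely, so the new structure generates $P$. It satisfies Assumption \ref{as:exog}, and $G = \Gamma(t(X,\cdot)) \in \mathcal C$ almost surely. \qed

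\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Bai, Y., S. Huang and M. Tabord-Meehan (2024). Sharp testable implications of encouragement designs. arXiv:2411.09808.
\item Balke, A. and J. Pearl (1997). Bounds on treatment effects from studies with imperfect compliance. \emph{Journal of the American Statistical Association} 92.
\item Bhuller, M. and H. Sigstad (2024). 2SLS with multiple treatments. \emph{Journal of Econometrics} 242.
\item Chan, D., M. Gentzkow and C. Yu (2022). Selection with variation in diagnostic skill: Evidence from radiologists. \emph{Quarterly Journal of Economics} 137.
\item Coulibaly, M., Y.-C. Hsu, I. Mourifi\'e and Y. Wan (2024). A sharp test for the judge leniency design. arXiv:2405.06156.
\item de Chaisemartin, C. (2017). Tolerating defiance? Local average treatment effects without monotonicity. \emph{Quantitative Economics} 8.
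\item Deville, J.-C. and Y. Till\'e (2004). Efficient balanced sampling: The cube method. \emph{Biometrika} 91.
\item Dvoretzky, A., A. Wald and J. Wolfowitz (1951). Elimination of randomization in certain statistical decision procedures and zero-sum two-person games. \emph{Annals of Mathematical Statistics} 22.
\item Frandsen, B., L. Lefgren and E. Leslie (2023). Judging judge fixed effects. \emph{American Economic Review} 113.
\item Goldsmith-Pinkham, P., P. Hull and M. Koles\'ar (2025). Leniency designs: An operator's manual. arXiv:2511.03572.
\item Imbens, G. and J. Angrist (1994). Identification and estimation of local average treatment effects. \emph{Econometrica} 62.
\item Kaido, H. and K. Ponomarev (2025). Testing exclusion and shape restrictions in potential outcomes models. arXiv:2512.20851.
\item Karp, R. (1972). Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}. Plenum.
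\item K\'edagni, D. and I. Mourifi\'e (2020). Generalized instrumental inequalities: Testing the instrumental variable independence assumption. \emph{Biometrika} 107.
\item Kitagawa, T. (2015). A test for instrument validity. \emph{Econometrica} 83.
\item Kitagawa, T. (2021). The identification region of the potential outcome distributions under instrument independence. \emph{Journal of Econometrics} 225.
\item Koles\'ar, M., J. L. Montiel Olea and J. Roth (2025). Evaluating counterfactual policies using instruments. arXiv:2512.24096.
\item Pearl, J. (1995). On the testability of causal models with latent and instrumental variables. In \emph{Proceedings of the Eleventh Conference on Uncertainty in Artificial Intelligence}.
\item Richardson, T. and J. Robins (2014). ACE bounds; SEMs with equilibrium conditions. \emph{Statistical Science} 29.
\item Small, D., Z. Tan, R. Ramsahai, S. Lorch and M. A. Brookhart (2017). Instrumental variable estimation with a stochastic monotonicity assumption. \emph{Statistical Science} 32.
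\end{list}

\end{document}
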